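\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{T}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Co}{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\title{Intervals in the Lagrange and Markov Dynamical Spectra of Every Surface Horseshoe of Dimension Greater than One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every horseshoe of Hausdorff dimension greater than $1$ of a $C^1$ surface diffeomorphism, and for almost every real function in the sense of prevalence, we prove that the Lagrange and Markov dynamical spectra contain intervals. The dynamics is not perturbed, and the conclusion holds at once for all parameters of any given finite-dimensional family. For $C^2$ diffeomorphisms we also locate the intervals: inside each open set, a spectrum either contains an interval or has measure zero, according to whether a certain dimension exceeds $1$. An example shows that ``almost every function'' cannot be replaced by ``a $C^1$-open and dense set of functions''.
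\end{abstract}

\section{Introduction}

The question of when the sum of two regular Cantor sets contains an interval arises both in the theory of homoclinic bifurcations and in Diophantine approximation (cf.\ \cite{PT}, \cite{CF}). An early instance concerns the classical \emph{Lagrange spectrum}, the set of finite values of
$$k(\alpha)=\limsup_{q\to\infty}\frac{1}{q\,\dist(q\alpha,\Z)},\qquad \alpha\in\re\setminus\mathbb{Q}.$$
Hall \cite{Ha} showed that a certain sum of two Cantor sets of continued fractions is an interval, and deduced that this spectrum contains a half-line. Freiman later found where the largest such half-line begins (cf.\ \cite{CF}).

The Lagrange spectrum and the \emph{Markov spectrum}, which comes from minima of indefinite binary quadratic forms, can both be read off the shift on sequences of positive integers. They consist of the finite upper limits, and of the finite suprema, of the function $[a_0;a_1,\dots]+[0;a_{-1},a_{-2},\dots]$ along orbits.

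This description makes sense for other systems. Let $\varphi$ be a diffeomorphism of a compact surface $N$, let $\Lambda$ be a horseshoe of $\varphi$, and let $f\colon N\to\re$ be continuous. Write
$$\ell_f(x)=\limsup_{i\to+\infty}f(\varphi^i(x)),\qquad m_f(x)=\sup_{i\in\Z}f(\varphi^i(x)).$$
The \emph{Lagrange} and \emph{Markov dynamical spectra} are $L(f,\Lambda)=\ell_f(\Lambda)$ and $M(f,\Lambda)=m_f(\Lambda)$. Both are contained in $f(\Lambda)$.

Roma\~na and Moreira \cite{RM} proved that if $\varphi$ is $C^2$ and $HD(\Lambda)>1$, then, \emph{after a small perturbation of $\varphi$}, both spectra persistently have non-empty interior for an open and dense set of $f\in C^1(N,\re)$. Lima and Moreira \cite{LM} showed, for residual sets of diffeomorphisms and functions, that each spectrum has a transition point, with measure zero to its left and intervals immediately to its right. In higher dimensions, Bezerra, Moreira and Vieira \cite{BMV} obtained spectra of positive Hausdorff dimension for typical data. See \cite{RV} for recent work on flows.

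The intervals in \cite{RM} and \cite{LM} come from the stable intersections of Moreira and Yoccoz \cite{MY01}, \cite{MY10}. These are created by perturbing the dynamics, so they give no information about a prescribed horseshoe. Moreover, they do not exist in the $C^1$ topology \cite{Mo}.

Here we treat every horseshoe. For an open set $U\subset\re$ put
\begin{align*}
D_L(f,\Lambda,U)&=\sup\{HD(\Lambda'):\ \Lambda'\subset\Lambda\text{ is a horseshoe and }\textstyle\max_{\Lambda'}f\in U\},\\
D_M(f,\Lambda,U)&=HD\{x\in\Lambda:\ m_f(x)\in U\},
\end{align*}
with $\sup\emptyset=0$. For $U=\re$ both numbers equal $HD(\Lambda)$. Prevalence is the usual notion of ``almost every'' in a function space (cf.\ section \ref{sprev}), and prevalent sets are dense.

\medskip
\noindent{\bf Main Theorem.} {\it Let $\Lambda$ be any horseshoe of a $C^1$ diffeomorphism $\varphi$ of $N$, and let $r\in\{1,2,\dots,\infty\}$. There is a prevalent set $H\subset C^r(N,\re)$ such that, for every $f\in H$ and every open set $U\subset\re$:
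\begin{itemize}
\item[(a)] if $D_L(f,\Lambda,U)>1$, then $L(f,\Lambda)\cap U$ contains an interval;
\item[(b)] if $D_L(f,\Lambda,U)\le1$ and $\varphi$ is $C^2$, then $L(f,\Lambda)\cap U$ has Lebesgue measure zero.
\end{itemize}
The same statements hold for $D_M$ and $M(f,\Lambda)$. In particular, if $HD(\Lambda)>1$, then
$$\inte L(f,\Lambda)\neq\emptyset\quad\text{and}\quad\inte M(f,\Lambda)\neq\emptyset\qquad\text{for all }f\in H.$$}

\begin{Rk}
A horseshoe is an infinite, compact, totally disconnected hyperbolic set which is transitive and locally maximal. Intervals always have positive length.
\end{Rk}

Suppose that $\varphi$ is $C^2$ and $f\in H$. Then the condition $HD(\Lambda)>1$ is necessary as well as sufficient. The choice $U=(-\infty,t)$ gives a phase transition as in \cite{LM}, now for every horseshoe. General $U$ give more: the closure of $\inte L(f,\Lambda)$ is the closure of $\{\max_{\Lambda'}f: HD(\Lambda')>1\}$, and the rest of $L(f,\Lambda)$ has measure zero.

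Part (a) holds in a stronger form, with persistent intervals and no exceptional parameters. A \emph{family} consists of a compact cube $B\subset\re^p$, $p\ge0$, diffeomorphisms $\varphi_b$ and real functions $g_b$ on $N$, both jointly $C^1$ in $(b,x)\in B\times N$, and horseshoes $\Lambda_b$ of $\varphi_b$ which are continuations of one another.

\begin{T}\label{Tfam}
For every family there is a prevalent set $H\subset C^r(N,\re)$ with the following property. Let $f\in H$, let $b_0$ be any point of $B$, and let $U\subset\re$ be open. If $D_L(f+g_{b_0},\Lambda_{b_0},U)>1$, then some interval $I\subset U$ is contained in $L(f+g_b,\Lambda_b)$ for all $b$ near $b_0$. The same holds for $D_M$ and the Markov spectrum.
\end{T}

One might hope to delete the perturbation from the theorem of \cite{RM} and keep its open and dense set of functions. That statement is false, so the notion of typical function has to change.

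\begin{T}\label{Tex}
For every $\eps>0$ there is a $C^\infty$ diffeomorphism of $N$ with a horseshoe $\Lambda$ such that $HD(\Lambda)>2-\eps$ and, for a residual set of $f\in C^1(N,\re)$, both spectra have Lebesgue measure zero.
\end{T}

We do not decide whether, for every smooth horseshoe of dimension greater than $1$, intervals occur for a $C^r$-open and dense set of functions when $r\ge2$.

Stable intersections are replaced by Theorem \ref{Timage}, on polynomial images of families of compact sets. Its starting point is the Fourier proof of Marstrand's projection theorem (cf.\ \cite{Ka}, \cite{PS}). That method alone gives positive measure above dimension $1$, but interior points only above dimension $2$. For recent results on absolute continuity and positive measure without perturbation, see \cite{ARW} and \cite{JS}.

To reach intervals we use that the jets of a random polynomial at distant points are almost independent. The idea of playing many independent pieces against a union bound over all values comes from \cite{MY01}, and it also underlies the work of Shmerkin and Suomala \cite{SS} on random measures. The alternative between many separated pieces and a few clusters resembles the argument of Bourgain and Guth \cite{BG}. The passage from images to spectra adapts constructions of \cite{RM} and \cite{LM}.

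\section{Preliminaries}

We embed $N$ smoothly in some $\re^n$ and use the Euclidean distance.

\subsection{Basic sets and bridges}\label{ssym}

A Markov partition gives a transitive one-step subshift of finite type $(\Sigma,\sigma)$ and a conjugacy $\Pi\colon\Sigma\to\Lambda$. We write $\omega_J$ for the restriction of $\omega\in\Sigma$ to an interval $J$ of integers. A \emph{word} of a subshift $T$ is a finite block of one of its elements. A \emph{ray} of $T$ is a one-sided sequence all of whose finite blocks are words of $T$.

A \emph{basic set} is a non-empty subshift $T\subset\Sigma$ which is defined by finitely many forbidden words and is transitive: for all words $w,w'$ of $T$ there is a word $wvw'$ of $T$. The length of $v$ can be bounded in terms of $T$. The finite basic sets are the periodic orbits. The infinite ones are uncountable, and their images under $\Pi$ are the horseshoes contained in $\Lambda$.

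A \emph{bridge} from a basic set $T$ to a basic set $T'$ is a non-empty set of the form
$$Y=\{\omega\in\Sigma:\ \omega_{[a,c]}=w,\ \ \omega_{(-\infty,a']}\text{ is a ray of }T,\ \ \omega_{[c',\infty)}\text{ is a ray of }T'\},$$
where $a\le a'\le c'\le c$ and $w$ is a word. Bridges are compact, there are countably many of them, and a shift of a bridge is a bridge. The non-empty intersections of $T$ with long cylinders are bridges from $T$ to $T$. If $y$ is eventually periodic in both directions, then $\{y\}$ is a bridge.

\subsection{Facts from hyperbolic dynamics}\label{sgeo}

We use four standard facts, whose sources are given in the Appendix. In a family, all the horseshoes are coded by the same $\Sigma$, through conjugacies $\Pi_b\colon\Sigma\to\Lambda_b$.

\begin{itemize}
\item[(H1)] In a family, $\sup_\Sigma|\Pi_b-\Pi_{b'}|\le C|b-b'|$.

\item[(H2)] Given a $C^1$ diffeomorphism $\varphi$ and $\gamma\in(0,1)$, there is $C$ such that, for all $\psi$ in a $C^1$-neighborhood of $\varphi$, the conjugacy $h$ from $\Lambda$ to its continuation satisfies
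\begin{equation}\label{holder}
C^{-1}|x-y|^{1/\gamma}\le|h(x)-h(y)|\le C|x-y|^{\gamma}.
\end{equation}

\item[(H3)] If $\varphi$ is $C^2$, each basic set $T$ has stable and unstable dimensions $d_s(T),d_u(T)\in[0,1)$, which vanish exactly when $T$ is finite. For a bridge $Y$ from $T$ to $T'$, the set $\Pi(Y)$ has Hausdorff dimension $d_s(T)+d_u(T')$ and finite Hausdorff measure in that dimension. It is bi-Lipschitz equivalent to a product of two compact subsets of $\re$ of measure zero.

\item[(H4)] If $\varphi$ is $C^2$, there are $c_0,\lambda\in(0,1)$ and positive weights $\varrho_*(w)$, $*\in\{s,u\}$, on the words of $\Sigma$, with
$$\varrho_*(ww')\ge c_0\,\varrho_*(w)\varrho_*(w'),\qquad \varrho_*(w)\le C\lambda^{|w|}.$$
For each basic set $T$, the sum of $\varrho_*(w)^{d_*(T)}$ over the words of $T$ of length $j$ is bounded away from $0$ and $\infty$, uniformly in $j$.
\end{itemize}

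Even if $\varphi$ is only $C^1$, the number $HD(\Pi(Y))$ is the same for all bridges $Y$ from $T$ to $T'$. To see this, apply (H3) to a nearby smooth diffeomorphism and let $\gamma\to1$ in (H2). We call this number $d(T,T')$. Since $T$ is a finite union of bridges from $T$ to $T$, we have $d(T,T)=HD(\Pi(T))$.

\subsection{Prevalence}\label{sprev}

A subset of $C^r(N,\re)$ is \emph{prevalent} if it contains a Borel set $E$ for which there is a compactly supported probability measure $\mathbb{P}$ on $C^r(N,\re)$ with
$$\mathbb{P}\{g: f+g\in E\}=1\qquad\text{for every }f\in C^r(N,\re).$$
Prevalent sets are dense, and a countable intersection of prevalent sets is prevalent \cite{HSY}. Whenever we verify the definition, $\mathbb{P}$ will come from Lebesgue measure on a ball of a finite-dimensional space of smooth functions.

\section{The Spectra Inside an Open Set}

For a continuous $F\colon\Sigma\to\re$ we define $\ell_F$, $m_F$, $L(F)$ and $M(F)$ by means of the shift. If $F=f\circ\Pi$, then $L(F)=L(f,\Lambda)$ and $M(F)=M(f,\Lambda)$.

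\begin{Le}\label{Lcover}
Let $F\colon\Sigma\to\re$ be continuous and let $U\subset\re$ be open.
\begin{itemize}
\item[(i)] The set $\{m_F\in U\}$ is a union of bridges, and its image under $F$ contains $M(F)\cap U$.
\item[(ii)] The set $L(F)\cap U$ is covered by the sets $F(T)$ with $T$ basic and $\max_TF\in U$.
\item[(iii)] If $T$ is basic and $\max_TF\in U$, some bridge $Y$ from $T$ to $T$ satisfies $m_F(Y)\subset U$.
\end{itemize}
\end{Le}

\begin{proof}[\bf Proof]
Let $t\in U$ and $[t-\eps,t+\eps]\subset U$. Choose $k\ge1$ such that $F$ varies by at most $\eps$ among sequences that agree on $[-k,k]$. Given $\omega\in\Sigma$, let $T^+$ be the set of sequences all of whose blocks of length $2k+1$ occur infinitely often in the future of $\omega$. Define $T^-$ likewise with the past. Both are basic sets, because any two of the allowed blocks are joined by a remote segment of $\omega$. For large $l$, $\omega_{(-\infty,-l]}$ is a ray of $T^-$ and $\omega_{[l,\infty)}$ is a ray of $T^+$.

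(i) Suppose that $m_F(\omega)=t$. Let $Y$ be the bridge of sequences which have these two properties and agree with $\omega$ on $[-l',l']$. If $l'$ is large, every element of $Y$ has exactly the same blocks of length $2k+1$ as $\omega$. Hence $|m_F-t|\le\eps$ on $Y$, which proves the first claim. If $\xi$ maximizes $F$ on the orbit closure of $\omega$, then $F(\xi)=m_F(\xi)=t$, which proves the second.

(ii) Suppose that $\ell_F(\omega)=t$. All accumulation points of the forward orbit of $\omega$ lie in $T^+$, so $t\in F(T^+)$. The choice of $k$ gives $\max_{T^+}F\le t+\eps$.

(iii) Intersect $T$ with a small cylinder around a maximum point of $F|_T$.
\end{proof}

\subsection{A Prevalent Subset of $C^r(N,\re)$}

From now on a family is fixed, and for $f\in C^r(N,\re)$ we write
$$F_b=(f+g_b)\circ\Pi_b .$$
By (H1), the map $b\mapsto F_b$ is Lipschitz for the uniform norm.

We cannot ask that $F_b$ have a unique maximum point for every $b$. The following property will be enough. We say that $F$ has \emph{few ties} if there are no pairwise disjoint bridges $Y_0,Y_0',\dots,Y_p,Y_p'$ such that
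\begin{equation}\label{ties}
\max_{Y_i}F=\max_{Y_i'}F\qquad(0\le i\le p).
\end{equation}
In that case $F$ has at most $2p+1$ maximum points on any basic set $T$. Indeed, $2p+2$ of them could be separated by intersections of $T$ with long cylinders.

\begin{T}\label{Tties}
For a prevalent set of $f\in C^r(N,\re)$, the function $F_b$ has few ties for every $b\in B$.
\end{T}

\begin{proof}[\bf Proof]
By countability we may fix the $2p+2$ disjoint bridges. Cover $B$ by finitely many compact cubes $B'$, so small that the compact sets
$$X_i=\bigcup_{b\in B'}\Pi_b(Y_i),\qquad X_i'=\bigcup_{b\in B'}\Pi_b(Y_i')$$
are pairwise disjoint, and fix one such $B'$. The set of $f$ for which some $F_b$, $b\in B'$, satisfies (\ref{ties}) is closed.

Take smooth functions $\chi_i$ equal to $1$ on $X_i$ and to $0$ on the other $2p+1$ sets. Given $f$, put
$$\Delta(b)=\Big(\max_{Y_i'}F_b-\max_{Y_i}F_b\Big)_{0\le i\le p}\in\re^{p+1}.$$
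When $f$ is replaced by $f+\sum c_i\chi_i$, the equations (\ref{ties}) hold at $b$ exactly when $c=\Delta(b)$. The set $\Delta(B')$ is a Lipschitz image of a $p$-dimensional cube, so it has measure zero in $\re^{p+1}$.
\end{proof}

\section{The Spectra and Images of Bridges}

In this section we find bridges whose images lie in the spectra. Let $Y$ be a bridge from $S$ to $S'$. We say that $F$ \emph{peaks} on $Y$ if there is $\eta>0$ such that
$$F(\omega)\ge F(\xi)+\eta\qquad\text{for all }\omega\in Y\text{ and all }\xi\in S\cup S'\cup\{\sigma^i\omega:i\ne0\}.$$
This property survives uniformly small changes of $F$.

\begin{Le}\label{Lpeak}
If $F$ peaks on $Y$, then $m_F=F$ on $Y$, and so $F(Y)\subset M(F)$. If moreover $S=S'$, then $F(Y)\subset L(F)$.
\end{Le}

\begin{proof}[\bf Proof]
The first claim is immediate. Let $S=S'$ and $\omega\in Y$, and choose $l\ge1$ such that $\omega_{(-\infty,-l]}$ and $\omega_{[l,\infty)}$ are rays of $S$. For $i\ge l$ choose $v_i$ such that $\omega_{[l,i]}\,v_i\,\omega_{[-i-1,-l]}$ is a word of $S$. Form the sequence
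$$\xi=\omega_{(-\infty,l]}\;v_l\;\omega_{[-l-1,l+1]}\;v_{l+1}\;\omega_{[-l-2,l+2]}\;v_{l+2}\cdots\in\Sigma.$$
Its forward orbit accumulates at $\omega$. Consider any limit of $\sigma^{i_j}\xi$ with $i_j\to+\infty$. If a subsequence of the positions $i_j$ stays at bounded distance from the centers of the displayed blocks of $\omega$, the limit is a shift of $\omega$. Otherwise it belongs to $S$. Therefore $\ell_F(\xi)=F(\omega)$.
\end{proof}

\begin{Le}\label{Lfind}
Suppose that $F$ has few ties. Let $Y$ be a bridge from $T$ to $T'$, with $T$ infinite. Let $S\subset T$ and $S'\subset T'$ be basic sets with $\max_SF<\max_TF$ and $\max_{S'}F<\max_{T'}F$. Then $F$ peaks on some bridge from $S$ to $S'$ which is contained in a shift of $Y$.
\end{Le}

\begin{proof}[\bf Proof]
Put $t_0=\max_{S\cup S'}F$. Take a long central block of a point of $Y$. By transitivity we can continue it to the left inside $T$ so that it runs through a long central block of a maximum point of $F|_T$, then through any prescribed word of $T$, and then along a periodic ray of $S$. Continue it to the right in the same way, using $T'$ and $S'$.

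We obtain a point $y\in Y$, eventually periodic in both directions, with $m_F(y)>t_0$. Since $\limsup_{|i|\to\infty}F(\sigma^iy)\le t_0$, the point $y$ is not periodic and the supremum $m_F(y)$ is attained on its orbit.

Each such $y$ has a countable orbit closure. As $T$ is uncountable and the prescribed word is arbitrary, we obtain infinitely many different orbits. If the supremum were attained twice on each of $p+1$ of them, then (\ref{ties}) would hold for $2p+2$ distinct one-point bridges. Thus, after choosing $y$ suitably and shifting both $y$ and $Y$, there is $\eta>0$ with
$$F(y)\ge t_0+3\eta\qquad\text{and}\qquad F(y)\ge F(\sigma^iy)+3\eta\quad(i\ne0).$$

Fix $l$ such that $y_{(-\infty,-l]}$ is a ray of $S$ and $y_{[l,\infty)}$ is a ray of $S'$. Let $Y'$ be the bridge of sequences which have these two properties and agree with $y$ on $[-l',l']$. Since $T$ and $T'$ are of finite type, $Y'\subset Y$ for large $l'$.

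By uniform continuity there is $i_0$, independent of $l'$, such that $F(\sigma^i\omega)\le t_0+\eta$ for $\omega\in Y'$ and $|i|>i_0$. For large $l'$ we also have $|F(\sigma^i\omega)-F(\sigma^iy)|\le\eta$ for $\omega\in Y'$ and $|i|\le i_0$. Then $F$ peaks on $Y'$.
\end{proof}

\section{The Image of a Compact Set by a Typical Real Function}

In this section we produce the intervals. We write $\cP_k$ for the space of real polynomials of degree at most $k$ on $\re^n$, with the Euclidean structure given by the coefficients.

\subsection{Dimension Greater than One}

\begin{T}\label{Timage}
Let $X\subset\re^n$ be compact and let $\gamma\in(0,1]$ satisfy $\gamma\,HD(X)>1$. Let $B\subset\re^p$ be a compact cube. For $b\in B$, let $h_b\colon X\to\re^n$ and $G_b\colon X\to\re$ be continuous maps which depend on $b$ in a Lipschitz way for the uniform norm. Suppose that all the $h_b$ satisfy (\ref{holder}) with the same constant.

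Then there is $k$, depending only on $n$, $p$, $\gamma$ and $HD(X)$, such that the following holds for almost every $P\in\cP_k$. Every $b_0\in B$ has a neighborhood $B_0$ in $B$ for which
$$\bigcap_{b\in B_0}(G_b+P\circ h_b)(X)\quad\text{contains an interval.}$$
\end{T}

We will carry a positive amount of mass along a level set through all scales. At each scale mass may be lost, but Lemma \ref{Lkey} confines the significant losses to a bounded number of small balls. We keep the mass spread out, so that these balls hold little of it. We first fix the notation and prove three lemmas.

\medskip
\noindent\emph{Constants.} Fix $\beta\in(1,2)$ with $\beta<\gamma HD(X)$, and put $\alpha=\gamma(\beta-1)/2<1/2$. Choose successively positive integers $J,A,m,q$ with
\begin{equation}\label{const}
J(\beta-1)\ge2n+2,\quad A=3J+1,\quad \gamma m\ge A+1,\quad \frac{\alpha q}{2}\ge(A+1)(p+1)+2,
\end{equation}
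and put $k=m+2q(m+1)^2$. It suffices to treat almost every $P$ in a fixed ball $\cB\subset\cP_k$. The letter $C$ denotes constants which may depend on all these data, but not on $P\in\cB$, on $b$, on the value $t$, or on the scale.

We may rescale so that $X\subset[0,1)^n$. Frostman's lemma gives a probability measure $\mu$ on $X$ for which balls of radius $\rho$ have mass at most $C\rho^{\beta/\gamma}$. By (\ref{holder}),
\begin{equation}\label{frost}
\mu\{y:|h_b(y)-h_b(x)|\le\rho\}\le C\rho^\beta\qquad(x\in X,\ \rho>0).
\end{equation}
Let $\cD_j$ be the family of non-empty intersections of $X$ with half-open dyadic cubes of side $2^{-j}$. We call its elements \emph{cells}. There are at most $2^{nj}$ of them, and we choose a point $x_Q$ in each cell $Q$.

\medskip
\noindent\emph{Densities and errors.} Fix a smooth $\phi\ge0$ supported in $[-1,1]$ with integral $1$. Put $\delta_j=2^{-Jj}$ and $\phi_j(t)=\delta_j^{-1}\phi(t/\delta_j)$. For a continuous $G\colon X\to\re$ and a Borel set $Q\subset X$, let
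$$u_j(Q,t)=\int_Q\phi_j(t-G(x))\,d\mu(x),\qquad\text{so that}\qquad\int_\re u_j(Q,t)\,dt=\mu(Q).$$
For $Q\in\cD_j$ define
$$e_Q(G,t)=|u_{j+1}(Q,t)-u_j(Q,t)|+2^{\alpha j}u_j(Q,t)^2,\qquad e_Q(G,*)=\int_\re e_Q(G,t)\,dt.$$
We treat the symbol $*$ as one more value of $t$.

All the functions $G$ used below are bounded by one constant. So all these functions of $t$ vanish outside a fixed compact interval $I_0$. Since $|\phi_j|\le C\delta_j^{-1}$ and $|\phi_j'|,|\phi_{j+1}'|\le C\delta_j^{-2}$, we have
\begin{equation}\label{stab}
|e_Q(G,t)-e_Q(G',t)|\le C\,2^{Aj}\mu(Q)\sup_Q|G-G'|\qquad(t\in\re\cup\{*\}).
\end{equation}
Note also that $e_Q(G+c,t)=e_Q(G,t-c)$ for real $c$ and $t$.

\medskip
\noindent\emph{Jets.} The \emph{jet} of $P$ at $z$ is the Taylor polynomial of order $m$ of $P(z+\cdot)$ at the origin. Let $\Theta\subset\cP_m$ be a coordinate cube, centered at $0$, which contains the jets of all $P\in\cB$ at all points of $\bigcup_bh_b(X)$. For $\theta\in\Theta$ put
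$$\tilde e_Q(\theta,b,t)=e_Q\big(G_b+\theta\circ(h_b-h_b(x_Q)),\,t\big).$$

\begin{Le}\label{Lone}
For all $j\ge0$, $b\in B$ and $t\in\re\cup\{*\}$,
$$\sum_{Q\in\cD_j}\int_\Theta\tilde e_Q(\theta,b,t)\,d\theta\le C\,2^{-\alpha j}.$$
\end{Le}

\begin{proof}[\bf Proof]
Integration over the constant coefficient of $\theta$ reduces the case of real $t$ to the case $t=*$. Fix $Q$, and fix all coefficients of $\theta$ except the linear ones, which form a vector $v$ in a cube $V\subset\re^n$. The function under consideration is then $G+v\cdot(h_b-h_b(x_Q))$, with $G$ independent of $v$. Let $\nu_v$ be the image of $\mu|_Q$ under this function, so that $u_i(Q,\cdot)=\phi_i*\nu_v$.

Bound the indicator function of $V$ by $Ce^{-|v|^2/2}$ and expand the square. The function $G$ contributes only a factor of modulus one, so
$$\int_V|\widehat{\nu_v}(\xi)|^2dv\le C\,\Phi(\xi),\qquad
\Phi(\xi)=\iint_{Q\times Q}e^{-\xi^2|h_b(x)-h_b(y)|^2/2}\,d\mu(x)\,d\mu(y).$$
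By (\ref{frost}), $\Phi(\xi)\le C|\xi|^{-\beta}$. Since $h_b(Q)$ has diameter at most $C2^{-\gamma j}$, (\ref{frost}) also gives
$$\int_\re\Phi(\xi)\,d\xi=C\iint_{Q\times Q}\frac{d\mu(x)\,d\mu(y)}{|h_b(x)-h_b(y)|}\le C\,2^{-2\alpha j}\mu(Q).$$
We have $|\widehat{\phi_j}|\le1$ and $|\widehat{\phi_{j+1}}(\xi)-\widehat{\phi_j}(\xi)|\le C\min(1,\delta_j|\xi|)$. Plancherel's theorem yields
\begin{align*}
\int_V\int_\re u_j(Q,t)^2\,dt\,dv&\le C\,2^{-2\alpha j}\mu(Q),\\
\int_V\int_\re|u_{j+1}(Q,t)-u_j(Q,t)|^2\,dt\,dv&\le C\int_\re\frac{\min(1,\delta_j^2\xi^2)}{|\xi|^{\beta}}\,d\xi\le C\delta_j^{\beta-1}\le C\,2^{-(2n+2)j}.
\end{align*}
Apply the Cauchy--Schwarz inequality on $V\times I_0$ to the second estimate. It follows that the term of $Q$ is at most $C(2^{-\alpha j}\mu(Q)+2^{-(n+1)j})$. Now sum over $Q$.
\end{proof}

\begin{Le}\label{Ljets}
There is $D=D(n,m,q)\ge2$ with the following property. Let $z_1,\dots,z_q\in\bigcup_bh_b(X)$ have mutual distances at least $\rho$, where $0<\rho\le1$. Then the map $\cP_k\to(\cP_m)^q$ which sends $P$ to its jets at $z_1,\dots,z_q$ takes Lebesgue measure on $\cB$ to a measure with density at most $C\rho^{-D}$.
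\end{Le}

\begin{proof}[\bf Proof]
Put
$$\pi_i(z)=\prod_{l\ne i}\frac{|z-z_l|^2}{|z_i-z_l|^2},\qquad\chi_i=1-(1-\pi_i^{m+1})^{m+1}.$$
The jet of $\chi_i$ is $1$ at $z_i$ and $0$ at the other $z_l$. Its degree is at most $2q(m+1)^2$, and its coefficients are bounded by $C\rho^{-2q(m+1)^2}$. Hence
$$(\theta_1,\dots,\theta_q)\longmapsto\sum_i\chi_i(z)\,\theta_i(z-z_i)$$
is a right inverse of our linear map, of norm at most $C\rho^{-2q(m+1)^2}$. So all singular values of the map are at least $C^{-1}\rho^{2q(m+1)^2}$. The lemma follows with $D=2q^2(m+1)^2\dim\cP_m$.
\end{proof}

Put $\kappa=\gamma/D\le1/2$. We say that $Q\in\cD_j$ is \emph{far} from a set $Z$ if $\dist(x_Q,Z)\ge2^{-\kappa j}$. Every cell is far from the empty set.

\begin{Le}\label{Lkey}
For almost every $P\in\cB$ there is $j(P)$ such that the following holds. For all $j\ge j(P)$, $b\in B$ and $t\in\re\cup\{*\}$, there is a set $Z\subset X$ of fewer than $q$ points with
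$$\sum_{Q\in\cD_j\ \text{far from }Z}e_Q(G_b+P\circ h_b,t)\le C\,2^{-\alpha j/2}.$$
\end{Le}

\begin{proof}[\bf Proof]
First fix $j$, $b$ and $t$. Let $\theta_Q$ be the jet of $P$ at $h_b(x_Q)$, and let $a_Q(P)=\tilde e_Q(\theta_Q,b,t)$. On $Q$ the Taylor remainder is at most $C2^{-\gamma mj}\le C2^{-(A+1)j}$. So (\ref{stab}) gives
\begin{equation}\label{taylor}
\sum_{Q\in\cD_j}|e_Q(G_b+P\circ h_b,t)-a_Q(P)|\le C\,2^{-j}.
\end{equation}

Let
$$\Gamma(P)=\sum a_{Q_1}(P)\cdots a_{Q_q}(P),$$
where the sum runs over the $q$-tuples of cells in $\cD_j$ whose points $x_{Q_i}$ have mutual distances at least $2^{-\kappa j}$. For such a tuple the points $h_b(x_{Q_i})$ have mutual distances at least $C^{-1}2^{-j/D}$. By Lemma \ref{Ljets}, the joint density of the $q$ jets is at most $C2^j$. Lemma \ref{Lone} then gives
$$\int_\cB\Gamma(P)\,dP\le C\,2^j\Big(\sum_{Q\in\cD_j}\int_\Theta\tilde e_Q(\theta,b,t)\,d\theta\Big)^q\le C\,2^{j-\alpha qj}.$$
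Therefore
\begin{equation}\label{good}
\Gamma(P)\le2^{-\alpha qj/2}
\end{equation}
outside a set of polynomials of measure at most $C2^{j-\alpha qj/2}$.

If (\ref{good}) holds, there is a set $Z$ of fewer than $q$ points such that the sum of $a_Q(P)$ over the cells far from $Z$ is at most $2^{-\alpha j/2}$. Otherwise, summing first over $Q_q$, then over $Q_{q-1}$, and so on, we would get $\Gamma(P)>(2^{-\alpha j/2})^q$.

Now take $2^{-(A+1)j}$-dense finite subsets of $B$ and of $I_0$, and add $*$ to the second. This gives a net of at most $C2^{(A+1)(p+1)j}$ pairs $(b,t)$. By (\ref{const}), the set of $P$ for which (\ref{good}) fails at some pair of the net has measure at most $C2^{-j}$. By the Borel--Cantelli lemma, almost every $P$ satisfies (\ref{good}) on the whole net for all large $j$.

Together with (\ref{taylor}), this proves the lemma for pairs in the net. By (\ref{stab}), moving from an arbitrary pair in $B\times(I_0\cup\{*\})$ to a nearest pair of the net changes the numbers $e_Q$ by at most $C2^{-j}$ in total. So the same $Z$ serves. For real $t\notin I_0$ all the terms vanish.
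\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Timage}]
Fix $P$ as in Lemma \ref{Lkey}. From now on $u_j$ and $e_Q$ refer to $G=G_b+P\circ h_b$. Define the continuous functions
$$E_j(b,t)=\sum_{Q\in\cD_j}\min\{u_j(Q,t),\,e_Q(G,t)\},\qquad(b,t)\in B\times\re.$$
Apply Lemma \ref{Lkey} with $t=*$. The cells that are not far from $Z$ lie in $q$ balls of radius $C2^{-\kappa j}$, so their total mass is at most $C2^{-\kappa j}$. Hence
$$\int_\re E_j(b,t)\,dt\le C2^{-\alpha j/2}+C2^{-\kappa j}.$$
We can therefore fix $j_1\ge\max(1,j(P))$ such that
\begin{equation}\label{half}
\sum_{j\ge j_1}\int_\re E_j(b,t)\,dt\le\frac12\qquad\text{for every }b\in B.
\end{equation}

\noindent\emph{Carrying the mass.} Fix $(b,t)\in B\times\re$. For $j\ge j_1$ we define weights $w_j$ on $\cD_j$, with $0\le w_j(Q)\le u_j(Q,t)$, and extend them additively to unions of cells. Start with $w_{j_1}(Q)=u_{j_1}(Q,t)$. Given $w_j$ and $Q\in\cD_j$, put
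$$w_{j+1}(Q)=\min\{w_j(Q),\ 2^{-\alpha j},\ u_{j+1}(Q,t)\}.$$
Divide this amount among the cells $Q'\subset Q$ of $\cD_{j+1}$ in proportion to $u_{j+1}(Q',t)$; if it is zero, they all receive zero. Then $w_{j+1}(Q')\le u_{j+1}(Q',t)$, as required.

The weight of a given cell never increases, so
\begin{equation}\label{spread}
w_j(Q)\le2^{-\alpha i}\qquad(Q\in\cD_i,\ j_1\le i<j).
\end{equation}
Every $u\ge0$ satisfies $u-2^{-\alpha j}\le2^{\alpha j}u^2$. Thus the loss in a cell $Q\in\cD_j$ obeys
\begin{equation}\label{loss}
w_j(Q)-w_{j+1}(Q)\le\min\{w_j(Q),\,e_Q(G,t)\}.
\end{equation}
In particular, $w_j(X)-w_{j+1}(X)\le E_j(b,t)$.

\medskip
\noindent\emph{A uniform bound for the late losses.} Suppose that $i=\lfloor\kappa j\rfloor\ge j_1$, and let $Z$ be given by Lemma \ref{Lkey} for $j$, $b$ and $t$. By (\ref{loss}), the cells far from $Z$ lose at most $C2^{-\alpha j/2}$ in total. The other cells lie in at most $3^nq$ cells of $\cD_i$. By (\ref{spread}), they lose at most $3^nq\,2^{-\alpha i}$. Hence
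$$w_j(X)-w_{j+1}(X)\le C\,2^{-\alpha\kappa j}.$$
So there is $j_2>j_1$, independent of $(b,t)$, such that the losses at all steps $j\ge j_2$ add up to at most $1/(4|I_0|)$. For every $j\ge j_2$ we obtain
\begin{equation}\label{lower}
u_j(X,t)\ge w_j(X)\ge\Psi(b,t)-\frac1{4|I_0|},\qquad\Psi(b,t)=u_{j_1}(X,t)-\sum_{j_1\le i<j_2}E_i(b,t).
\end{equation}

\noindent\emph{The interval.} The function $\Psi$ is continuous and vanishes for $t\notin I_0$. Let $b_0\in B$. By (\ref{half}), $\int\Psi(b_0,t)\,dt\ge1/2$, so $\Psi(b_0,t_0)\ge1/(2|I_0|)$ for some $t_0$. For all $(b,t)$ in a neighborhood of $(b_0,t_0)$, (\ref{lower}) now gives $u_j(X,t)>0$ for every $j\ge j_2$. This implies $\dist(t,G(X))\le\delta_j$ for all these $j$. As $G(X)$ is compact, $t\in G(X)$.
\end{proof}

We return to the family of horseshoes.

\begin{Co}\label{Cint}
For a prevalent set of $f\in C^r(N,\re)$ the following holds. If $Y$ is a bridge, $b_0\in B$ and $HD(\Pi_{b_0}(Y))>1$, then some interval is contained in $F_b(Y)$ for all $b$ near $b_0$.
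\end{Co}

\begin{proof}[\bf Proof]
We may fix $Y$. Let $b_1\in B$ be such that $X=\Pi_{b_1}(Y)$ has dimension greater than $1$, and choose $\gamma<1$ with $\gamma HD(X)>1$. By (H1) and (H2), the maps
$$h_b=\Pi_b\circ\Pi_{b_1}^{-1},\qquad G_b=(f+g_b)\circ h_b$$
satisfy the hypotheses of Theorem \ref{Timage} on a cube $B_1$ which is a neighborhood of $b_1$ in $B$. Neither $B_1$ nor the degree $k$ depends on $f$.

Let $E$ be the set of $f$ with this property: $B_1$ is covered by finitely many open rational cubes $O$, for each of which some closed rational interval lies in $F_b(Y)$ for all $b\in O\cap B_1$. The set $E$ is a countable union of closed sets. Theorem \ref{Timage} says that $f+P|_N\in E$ for every $f$ and almost every $P\in\cP_k$. So $E$ is prevalent.

Finally, the relative interiors of countably many of the cubes $B_1$ cover the set of $b$ with $HD(\Pi_b(Y))>1$. Intersect the corresponding sets $E$.
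\end{proof}

\subsection{Dimension at Most One}

\begin{Le}\label{Lnull}
Suppose that $\varphi$ is $C^2$. For a prevalent set of $f\in C^r(N,\re)$, the set $f(\Pi(Y))$ has measure zero for every bridge $Y$ with $HD(\Pi(Y))\le1$.
\end{Le}

\begin{proof}[\bf Proof]
Fix $Y$ and put $X=\Pi(Y)$. By (H3), $X$ has finite one-dimensional Hausdorff measure and is bi-Lipschitz equivalent to a product of two null sets. Such a product is purely $1$-unrectifiable, because both coordinates of a Lipschitz curve have zero derivative at almost every time at which the curve lies in it.

For any $f\in C^1(N,\re)$, the graph of $f|_X$ in $\re^{n+1}$ is therefore purely $1$-unrectifiable and of finite length. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma}, almost every linear functional maps such a set to a null set. Dividing the functional by its last coefficient, we find that $x\mapsto f(x)+v\cdot x$ maps $X$ to a null set for almost every $v\in\re^n$. The set of $f$ for which $f(X)$ is null is a $G_\delta$, so it is prevalent.
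\end{proof}

\subsection{An Example}

Nazarov, Peres and Shmerkin \cite{NPS} used the resonances below to construct singular convolutions of Cantor measures. We choose the digits so small that the sum set itself is null.

\begin{proof}[\bf Proof of Theorem \ref{Tex}]
Let $l$ be a large integer, $p_1=10l$ and $p_2=10l+1$. Put
$$K_i=\Big\{\sum_{j\ge1}d_jp_i^{-j}:\ d_j\in\{0,2,\dots,2l-2\}\Big\}\subset[0,1/5].$$
In a chart of $N$, take Smale's horseshoe map with $l$ legs on the convex hull of $K_1\times K_2$. Make it affine, with derivative $\pm\operatorname{diag}(1/p_1,p_2)$, near each of the $l$ horizontal strips given by the first digit of $K_2$, and let it send them to the vertical strips given by the first digit of $K_1$. Extend it to a $C^\infty$ diffeomorphism of $N$. Each $K_i$ is symmetric about its midpoint, so the horseshoe is $\Lambda=K_1\times K_2$. Its dimension $\log l/\log p_1+\log l/\log p_2$ tends to $2$ as $l\to\infty$.

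\medskip
\noindent\emph{Claim.} The set $K_1+\lambda K_2$ is null for a dense set of $\lambda\in\re$.

\medskip
For every integer $a\ge0$ we have $K_i\subset p_i^{-a}(\Z+[0,1/5])$. Suppose that $\lambda$ is at distance less than $p_1^{-a}/10$ from a number $\pm p_2^{c}p_1^{-a}$, with $c\ge0$ an integer. Then
$$K_1+\lambda K_2\subset p_1^{-a}(\Z+I)\quad\text{for an interval $I$ of length }\tfrac25+\tfrac1{25}<\tfrac12 .$$
Since $\log p_2/\log p_1$ is irrational, Baire's theorem gives a dense set of $\lambda$ for which this happens for infinitely many $a$. For those $\lambda$ the set $K_1+\lambda K_2$ has no Lebesgue density point. This proves the claim.

\medskip
Let $f$ be smooth and let $\rho>0$ be small. Split $\Lambda$ into translates $R_i$ of a set $p_1^{-a}K_1\times p_2^{-c}K_2$, with diameters at most $C\rho$ and mutual distances at least $\rho$. Choose $z_i\in R_i$. By the claim there are affine functions $A_i$ such that $A_i(R_i)$ is null, $A_i(z_i)=f(z_i)$ and $|\nabla A_i-\nabla f(z_i)|\le\rho$.

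Take smooth functions $\chi_i$ with values in $[0,1]$, equal to $1$ on $R_i$, supported within $\rho/3$ of $R_i$, and with $|\nabla\chi_i|\le C/\rho$. Then $g=f+\sum_i\chi_i(A_i-f)$ satisfies $\|g-f\|_{C^1}\le C\rho$, with $C$ independent of $\rho$, and $g(\Lambda)$ is null. So the $G_\delta$ set of functions which map $\Lambda$ to a null set is dense in $C^1(N,\re)$. For these functions both spectra are null.
\end{proof}

\section{The Main Theorem}

It remains to remove the maximum points without losing much dimension. The counting argument follows \cite[Section 6]{RM}.

\begin{Le}\label{Ldim}
Let $\varphi$ be $C^1$, let $T,T'$ be basic sets joined by a bridge, with $d(T,T')>1$, and let $Z\subset\Sigma$ be finite. Then $T$ and $T'$ are infinite, and there are basic sets $S\subset T\setminus Z$ and $S'\subset T'\setminus Z$ with $d(S,S')>1$. If $T=T'$, one can take $S=S'$.
\end{Le}

\begin{proof}[\bf Proof]
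Choose $\gamma<1$ with $\gamma^2d(T,T')>1$, and a $C^2$ diffeomorphism $\psi$ in the neighborhood given by (H2). In this proof $d_*$ and $\varrho_*$ refer to $\psi$. We have $d_s(T)+d_u(T')>1/\gamma$. Both terms are less than $1$, so both are positive, and $T,T'$ are infinite.

By (H2) again, it is enough to achieve $d_s(S)+d_u(S')>1/\gamma$. Hence it suffices to show the following: given an infinite basic set $T$ and numbers $0<\tau_*<d_*(T)$, there is a basic set $S\subset T\setminus Z$ with $d_*(S)\ge\tau_*$ for both $*=s$ and $*=u$.

Fix a word $v$ of $T$ longer than the forbidden words that define $T$. Let $W_j$ be the set of words $w$ of length $j$ which begin with $v$ and for which $wv$ is a word of $T$. Every bi-infinite concatenation of such words belongs to $T$. There is $j_0$ such that every word of $T$ extends to an element of some $W_j$ by adding at most $j_0$ letters at its ends.

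By (H4), the sum of $\varrho_*(w)^{\tau_*}$ over the words of $T$ of length $j$ grows exponentially with $j$. The same is then true of
$$\max_{j\le i\le j+j_0}\ \sum_{w\in W_i}\varrho_*(w)^{\tau_*}.$$
Delete from $W_i$ the words $z_{[a,a+i-1]}$ with $z\in Z$ and $-i<a\le0$. There are at most $i\,\#Z$ of them, each of bounded weight. So, for a suitable large $i$ depending on $*$, the remaining set $W^*$ satisfies
\begin{equation}\label{big}
c_0^{\tau_*}\sum_{w\in W^*}\varrho_*(w)^{\tau_*}>1.
\end{equation}

Let $S_0$ be the set of all shifts of bi-infinite concatenations of words of $W^s\cup W^u$. It is a compact transitive subshift of $T$. It misses $Z$, as one sees from the block that covers position $0$.

The sequences whose blocks of length $j$ are all words of $S_0$ form a basic set, and these basic sets decrease to $S_0$ as $j\to\infty$. For large $j$ we obtain a basic set $S$ with $S_0\subset S\subset T\setminus Z$. By (\ref{big}) and (H4), the sum of $\varrho_*^{\tau_*}$ over the concatenations of $a$ words of $W^*$ tends to infinity with $a$. By (H4) applied to $S$, this forces $d_*(S)\ge\tau_*$.
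\end{proof}

\subsection{Proofs of Theorem \ref{Tfam} and of the Main Theorem}

\begin{proof}[\bf Proof of Theorem \ref{Tfam}]
Let $H$ be the intersection of the prevalent sets of Theorem \ref{Tties} and Corollary \ref{Cint}. Fix $f\in H$, $b_0\in B$ and $U$. Write $F=F_{b_0}$, and compute all dimensions for $\varphi_{b_0}$.

Suppose that $D_M>1$. By Lemma \ref{Lcover}(i) and the countable stability of Hausdorff dimension, there is a bridge $Y$ from some $T$ to some $T'$ with
$$m_F(Y)\subset U\qquad\text{and}\qquad d(T,T')>1.$$
If $D_L>1$, Lemma \ref{Lcover}(iii) gives such a bridge with $T=T'$.

Since $F$ has few ties, the maximum points of $F|_T$ and of $F|_{T'}$ form a finite set $Z$. Let $S$ and $S'$ be given by Lemma \ref{Ldim}, with $S=S'$ if $T=T'$. They are compact and miss $Z$, so Lemma \ref{Lfind} applies. It gives a bridge $Y'$ from $S$ to $S'$, contained in a shift of $Y$, on which $F$ peaks. In particular,
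$$F(Y')=m_F(Y')\subset m_F(Y)\subset U.$$

We have $HD(\Pi_{b_0}(Y'))=d(S,S')>1$. By Corollary \ref{Cint}, some interval $I$ lies in $F_b(Y')$ for all $b$ near $b_0$. Taking $b=b_0$ shows that $I\subset U$. For $b$ near $b_0$ the function $F_b$ still peaks on $Y'$. By Lemma \ref{Lpeak}, $I\subset M(F_b)$, and $I\subset L(F_b)$ when $S=S'$.
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem]
Part (a) is Theorem \ref{Tfam} for the family with one element and $g_b=0$. If $\varphi$ is $C^2$, intersect the resulting prevalent set with that of Lemma \ref{Lnull}, and put $F=f\circ\Pi$.

If $D_M(f,\Lambda,U)\le1$, then Lemma \ref{Lcover}(i) covers $M(f,\Lambda)\cap U$ by countably many sets $F(Y)$, where $Y$ is a bridge with $HD(\Pi(Y))\le1$. If $D_L(f,\Lambda,U)\le1$, then Lemma \ref{Lcover}(ii) covers $L(f,\Lambda)\cap U$ in the same way, because each basic set is a finite union of bridges. All these images are null by Lemma \ref{Lnull}. This proves (b).
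\end{proof}

\section{Appendix}

\subsection{Conjugacies Between Nearby Horseshoes}

An orbit of $\varphi_{b'}$ is a $C|b-b'|$-pseudo-orbit of $\varphi_b$. Near a hyperbolic set the shadowing distance is bounded by a constant times the error (cf.\ \cite[Chapter 18]{KH}). This gives (H1).

Palis and Viana \cite{PV} proved the estimate (\ref{holder}) along local stable and unstable manifolds. The reason is the following. Let $x,z\in\Lambda$ be joined by a short unstable arc, and let $j$ be the first time at which the image of the arc reaches a small fixed length. If this length and the neighborhood of $\varphi$ are small enough, then both $|x-z|$ and $|h(x)-h(z)|$ agree with $\|D\varphi^j|_{E^u_x}\|^{-1}$ up to a factor $Ce^{\eps j}$, where $\eps$ is as small as we wish.

For arbitrary nearby $x,y\in\Lambda$, let $z$ be the intersection of the local unstable manifold of $x$ with the local stable manifold of $y$. By transversality, $|x-y|$ is uniformly comparable to $|x-z|+|z-y|$. The same holds for the images under $h$, and (H2) follows.

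\subsection{Regular Cantor Sets Associated to a Basic Set}

The facts recalled here can be found in \cite[Chapter 4 and Appendix 1]{PT}. If $\varphi$ is $C^2$, the stable and unstable laminations of $\Lambda$ extend to $C^1$ foliations. Projection along them identifies the part of $\Lambda$ in a small Markov rectangle, in a bi-Lipschitz way, with a product of pieces of two regular Cantor sets $K^s$ and $K^u$. The past of a sequence determines its point in $K^s$, and the future determines its point in $K^u$.

The weight $\varrho_*(w)$ is the length of the interval of the construction of $K^*$ that corresponds to $w$. An infinite basic set $T$ determines regular Cantor subsets of $K^s$ and $K^u$, or finite unions of such sets if $T$ is not mixing. Their dimensions are $d_s(T)$ and $d_u(T)$. Bounded distortion and the pressure formula for the dimension give (H4). They also show that each of these sets carries a measure for which balls of small radius $\rho$ centered on the set have mass comparable to $\rho^{d_*(T)}$. For finite $T$ the same statements hold with exponent $0$.

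After a shift, a bridge from $T$ to $T'$ is the product of its set of pasts and its set of futures. These correspond to diffeomorphic images of non-empty open and closed pieces of the stable set of $T$ in $K^s$ and of the unstable set of $T'$ in $K^u$. The product of the two measures above then gives (H3).

\end{document}
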